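# Uniqueness of CMB Tensor Anisotropies in Metric $f(R)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in the sudden-decoupling limit, the tensor $TT$, $TE$ and $BB$ spectra of an analytic $f(R)$ cosmology determine the whole history of $a\sqrt{f_R}$, even if the primordial spectrum is unknown. Hence no analytic theory with $f_{RR}\neq0$ shares both these spectra and its redshift of last scattering with a $\Lambda$CDM model. We also construct stable theories whose tensor equation is exactly that of $\Lambda$CDM in the radiation, matter and $\Lambda$ eras.

## 1. Introduction

Tensor anisotropies of the cosmic microwave background (CMB) can test a theory of gravity only if different theories give different spectra. Bourhrous, de la Cruz-Dombriz and Dunsby [1] found that radiation-era tensor modes in $R^n$ gravity obey the same equation as in general relativity (GR), and they computed temperature spectra on a GR background. Modified backgrounds were later included numerically [2, 3]. Parametrised studies found approximate degeneracies between modified friction and the primordial spectrum [4]. Theories with a $\Lambda$CDM expansion are known in the Jordan frame [5], and in the Einstein frame when the scalar field supplies all the energy [6].

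Here we determine the exact degeneracies, for general analytic $f$ and on the exact background. The proof uses a singularity of the angular correlation functions whose scalar counterpart was described by Bashinsky and Bertschinger [7]. Reading Taylor coefficients from a high-frequency expansion is an idea from inverse boundary and spectral problems [8]. Earlier CMB uniqueness theorems [9] recover perturbations on a known background from the data of many observers. We recover the background from the spectra of one observer, and we know of no earlier theorem of this kind.

## 2. The Tensor Perturbation Equations

Consider a flat FLRW universe with conformal time $\eta$, and put $F\equiv f_R>0$. Without matter anisotropic stress, the tensor modes satisfy [10, 11]:

$$h''+2\mathcal Hh'+k^2h=0,\qquad \mathcal H\equiv b'/b,\qquad b\equiv a\sqrt F, \tag{1}$$

with $h\to1$ and $h'\to0$ as $\eta\to0$. For $b\propto\eta$, the variable $u=bh'$ obeys $u''+(k^2-2\eta^{-2})u=0$, which is the equation of [1].

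Last scattering occurs at $\eta_*$ and observation at $\eta_0$. Units are chosen so that $\eta_0-\eta_*=1$, and we write $\mu=\eta_*$ and $\chi=\eta_0-\eta$. At leading order in the thickness of the last scattering surface, and without reionization, the spectra are [12]:

$$C_l^{TT}=N_l^2\langle\Theta_l^2\rangle,\qquad C_l^{TE}=\varepsilon N_l\langle\Theta_l\,h'_*E_l(k)\rangle,\qquad C_l^{BB}=\varepsilon^2\langle h_*'^2B_l(k)^2\rangle, \tag{2}$$

$$\Theta_l=\int_{\eta_*}^{\eta_0}d\eta\,h'\,\frac{j_l(k\chi)}{(k\chi)^2},\qquad E_l(y)=j_l''+\frac{4j_l'}{y}+\Big(\frac2{y^2}-1\Big)j_l,\qquad B_l(y)=2j_l'+\frac{4j_l}{y}.$$

Here $N_l^2=(l+2)!/(l-2)!$, $h_*'=h'(k,\eta_*)$, and $\langle\cdot\rangle=\int_0^\infty(\cdot)\,\mathcal P(k)\,dk/k$, where $\mathcal P$ is the primordial spectrum. The constant $\varepsilon>0$ is proportional to the thickness. Neither $\mathcal P$ nor $\varepsilon$ is assumed known.

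We call a function a *symbol of size* $M(k)$ if it is $O(M)$ at large $k$, together with all its derivatives with respect to $\ln k$ and to any other variables. A model is *admissible* if:

**(A)** $b$ is smooth and $b'>0$ on $(0,\eta_0]$, the function $(\eta\partial_\eta)^m(\eta\mathcal H)$ is bounded for each $m\ge0$, and $0<\mu<1$.

**(B)** $\mathcal P$ is smooth, positive, $O(1/k)$ as $k\to0$, and a symbol of size $\mathcal P$. Moreover $\mathcal P(k)\,b(1/k)^2=O(k^{-\gamma})$ for some $0<\gamma<1$.

Condition (A) allows any regular power-law beginning and includes $\Lambda$CDM. If $b\propto\eta$ initially, (B) allows every tilt $-1\le n_T<2$. Since $b'>0$, Eq. (1) gives $|h|\le1$ and $|h'|\le k^2\eta$.

### High-frequency form of the modes

For large $k$ and $\eta_*\le\eta\le\eta_0$, we show that:

$$h'=\mathrm{Re}\big[\mathcal A(k)\,e^{ik\eta}g(k,t)\big],\qquad t=\eta-\eta_*,\qquad g\sim\sum_{m\ge0}\frac{g_m(t)}{(ik)^m},\qquad g(k,0)=1, \tag{3}$$

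where $\mathcal A$ is a symbol of size $k\,b(1/k)$ and $|\mathcal A|\ge Ck\,b(1/k)$ with $C>0$.

Put $\tau=k\eta$ and $W=\eta^2b''/b$, and extend $W$ smoothly so that it vanishes at late times. The equation for $bh$ has a solution $e^{i\tau}N$, and $N$ and $h$ satisfy:

$$N(\tau)=1+\int_\tau^\infty\frac{e^{2i(\tau_1-\tau)}-1}{2i\,\tau_1^2}\,W(\tau_1/k)N(\tau_1)\,d\tau_1,$$

$$h(\tau)=1-\int_0^\tau d\tau_1\int_0^{\tau_1}d\tau_2\,\frac{b(\tau_2/k)^2}{b(\tau_1/k)^2}\,h(\tau_2).$$

Picard iteration converges uniformly in $k$, for $\tau\ge1$ in the first equation and for $\tau\le1$ in the second. By (A), $W$ and the ratio of scale factors remain bounded under repeated application of $k\partial_k$. The differentiated equations therefore have bounded solutions too. So at $\tau=1$ the functions $N$, $\partial_\tau N$, $h$ and $\partial_\tau h$ are symbols of size 1, and $h\ge1/2$.

Write $bh=\mathrm{Re}[\alpha\, e^{i\tau}N]$. Evaluating the Wronskian at $\tau=1$ shows that $\alpha(k)$ is a symbol of size $b(1/k)$. The same point gives $|\alpha|\ge b(1/k)/(2|N|)$. On $[\eta_*,\eta_0]$, $N$ has the usual differentiable WKB expansion with leading term 1 [13]. Differentiating $h$ and normalising at $\eta_*$ gives (3).

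Finally, $v=h'$ satisfies $v''+2(\mathcal Hv)'+k^2v=0$, so that:

$$g_0'+\mathcal Hg_0=0,\qquad 2(g_{m+1}'+\mathcal Hg_{m+1})=-g_m''-2(\mathcal Hg_m)', \tag{4}$$

with $g_0(0)=1$ and $g_m(0)=0$ for $m\ge1$. The primordial spectrum and the early history will enter only through

$$w(k)\equiv\mathcal P\mathcal A^2/(4k).$$

This is a symbol of size $|w|$, and $|w|$ lies between two powers of $k$.

## 3. The Background Dynamics

We use the action $\frac12\int f\sqrt{-g}\,d^4x+S_{\rm matter}$, with energy density $\varrho_r/a^4+\varrho_m/a^3$ and constants $\varrho_r,\varrho_m\ge0$. In terms of $\psi\equiv F^{-1/2}=a/b$ and $V\equiv(RF-f)/(2F^2)$, the Friedmann equations [11] become:

$$3b'^2=\varrho_r+\varrho_mb\psi+3b^2(\psi'/\psi)^2+b^4V, \tag{5}$$

$$4b'^2-2bb''=\tfrac43\varrho_r+\varrho_mb\psi+6b^2(\psi'/\psi)^2. \tag{6}$$

Suppose that $f$ is analytic, and that either $f$ is linear or $f_{RR}\neq0$ along the solution. The field equations are then a regular analytic system, so $b$ and $\psi$ are analytic on $(0,\eta_0]$.

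### Theories with the tensor equation of $\Lambda$CDM

Equation (1) is that of a $\Lambda$CDM model exactly when

$$3b'^2=\bar\varrho_r+\bar\varrho_mb+\Lambda b^4,\qquad b(0)=0,$$

with $\bar\varrho_r,\bar\varrho_m>0$ and $\Lambda\ge0$. These constants need not equal the true densities. Define:

$$\bar\Omega_m=\frac{\bar\varrho_mb}{3b'^2},\qquad ds=\sqrt{\frac{\bar\Omega_m}{2}}\;d\ln b,\qquad Y=\frac{\varrho_m\psi}{\bar\varrho_m},\qquad \Delta=\frac{4(\bar\varrho_r-\varrho_r)}{3\bar\varrho_m}.$$

Equations (5) and (6) are then equivalent to:

$$\Big(\frac{d\ln\psi}{ds}\Big)^2=1+\frac\Delta b-Y,\qquad V=\Lambda+\bar\varrho_m\Big(\frac{\Delta}{4b^4}+\frac{1-Y}{2b^3}\Big). \tag{7}$$

Letting $b\to0$ shows that $\Delta\ge0$.

*No turning points.* Assume $f_{RR}\ne0$ and suppose that $\psi'=0$ at an interior time $s_1$. The right side of the first equation in (7) must vanish there together with its derivative. This forces $\Delta=0$ and $Y(s_1)=1$. By analyticity, either $Y\equiv1$ or $Y_{ss}=Y-\frac32Y^2$, and in the second case $Y=\mathrm{sech}^2[(s-s_1)/2]$.

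If $Y\equiv1$, then $F$ is constant while $R=F(4\Lambda+\bar\varrho_m/b^3)$ varies, contradicting $f_{RR}\neq0$. In the second case, two times symmetric about $s_1$ have the same $F$ but, by (7), different $V$. This is impossible, because $f_{RR}\ne0$ makes $V$ a function of $F$. Hence $F$ is strictly monotonic in time.

*A gap.* Suppose that $F$ decreases, and put $Z=\psi/\psi(\eta_0)$. At $\eta_0$, Eq. (7) gives $Y(\eta_0)\le1+\Delta/b(\eta_0)\le1+\Delta/b$. Therefore

$$1+\Delta/b-Y\ge(1+\Delta/b)(1-Z)\ge1-Z,$$

and $dZ/ds\ge Z\sqrt{1-Z}$. Integrating from $\eta_*$ to $\eta_0$:

$$\frac{F(\eta_*)}{F(\eta_0)}\ge\cosh^4\frac S2,\qquad S\equiv s(\eta_0)-s(\eta_*). \tag{8}$$

*Exact solutions.* Take $\varrho_r=\bar\varrho_r$, any $\varrho_m>0$ and any $s_1>s(\eta_0)$. With $Q=\tanh[(s_1-s)/2]$ and $\kappa=\sqrt{2/\bar\Omega_m}$, Eq. (7) is solved by:

$$F=\frac{\varrho_m^2}{\bar\varrho_m^2}\cosh^4\frac{s_1-s}{2},\qquad V=\Lambda+\frac{\bar\varrho_mQ^2}{2b^3}. \tag{9}$$

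The Ricci scalar $6a''/a^3$ of $a=b\psi$, and the corresponding Lagrangian, are:

$$R=F\Big[4\Lambda+\frac{\bar\varrho_m}{2b^3}\big(1+3Q^2+3\kappa Q\big)\Big],\qquad f=RF-2F^2V. \tag{10}$$

We have $d\ln F/ds=-2Q$, $dQ/ds=-(1-Q^2)/2$ and $d\ln b/ds=\kappa$. These give $R\,dF=2\,d(F^2V)$, which is the consistency condition $df=F\,dR$.

The functions $F$, $Q$, $b^{-3}$ and $\kappa/b^3$ are positive and decreasing, so $dR/ds<0$. Thus (10) defines an analytic $f(R)$ with $f_R>0$ and $f_{RR}>0$, the usual stability conditions. Its tensor equation is that of $\Lambda$CDM on all of $(0,\eta_0]$. As $s_1\downarrow s(\eta_0)$, these solutions approach equality in (8).

### The exact background in $R^n$ gravity

Let $f=R^n$, $q=n/(n-1)$, $p=n/(2-n)$ and $\hat a=aF$. Then $U\equiv b^4V\propto a^{4-q}\hat a^q$, and the field equations are:

$$3a''=qU/\hat a,\qquad 3\hat a''=(4-q)U/a+\varrho_m,$$

with first integral $3a'\hat a'-U-\varrho_ma=\varrho_r$.

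The known radiation solution [14] is $a=a_1\eta^p$, $\hat a=\hat a_1\eta^{2-p}$, with $\varrho_r=\frac32a_1\hat a_1[2-3(p-1)^2]$. We take $1<n<(4+\sqrt6)/5$, where this density is positive. Relative perturbations of $(a,\hat a)$ proportional to $\eta^\sigma$ are governed by the matrix:

$$\begin{pmatrix}\sigma^2+(2p-1)\sigma+p(3-p)&-p(p+1)\\-(2-p)(3-p)&\sigma^2+(3-2p)\sigma+(2-p)(p+1)\end{pmatrix}.$$

Its determinant is $\sigma(\sigma+1)[\sigma^2+\sigma+4-6(p-1)^2]$, which has no positive root. Dust adds the source $\varrho_m\eta^p/(3\hat a_1)$ to the second row.

The Briot–Bouquet theorem states that an analytic system $x\,d\mathbf y/dx=\mathbf G(x,\mathbf y)$ with $\mathbf G(0,0)=0$ has a unique analytic solution through the origin, provided $\partial_{\mathbf y}\mathbf G(0,0)$ has no positive integer eigenvalue [15]. It applies here with $x=\eta^p$. The background with radiation and dust is therefore given near $\eta=0$ by a convergent series, whose first terms are:

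$$b^2=a_1\hat a_1\eta^2\Big[1+\frac{\varrho_m\,\eta^p}{\hat a_1(13p-5p^2-2)}+O(\eta^{2p})\Big]. \tag{11}$$

The denominator is positive for $1<p<2$. The bounds on $\eta\mathcal H$ in (A) follow from the series, and $b'>0$ follows from (5).

## 4. CMB Tensor Correlations in $f(R)$ Gravity

### Correlation functions

Let $c=\cos\theta$, and let $x=2\sin(\theta/2)$ be the corresponding chord. Define $\xi_T$, $\xi_E$ and $\xi_B$ by summing the three brackets in (2), in that order, against $(2l+1)P_l''(c)$ over $l\geq 2$.

For $k\ge1$, the quantities $E_l$, $B_l$ and $\int|j_l(k\chi)|(k\chi)^{-2}d\chi$ are bounded by a power of $l$ times $1/k$. By (3) and (B), the brackets are finite and grow at most polynomially in $l$. The sums are therefore distributions on $-1<c<1$. Changing the brackets by $O(l^{-\infty})$, meaning less than every inverse power of $l$, changes the sums by smooth functions.

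Put $J(y)=j_2(y)/y^2$ and $r^2=\chi_1^2+\chi_2^2-2\chi_1\chi_2c$. Differentiating the addition theorem for $j_0$ twice in $c$ gives:

$$\sum_l(2l+1)P_l''(c)\,j_l(k\chi_1)j_l(k\chi_2)=k^4\chi_1^2\chi_2^2J(kr).$$

With $\partial_i=\partial/\partial\chi_i$, it follows that:

$$\begin{aligned}
\xi_T&=\Big\langle\iint d\eta_1d\eta_2\,h'(\eta_1)h'(\eta_2)J(kr)\Big\rangle,\\
\xi_E&=\Big\langle h_*'\int d\eta_1\,h'(\eta_1)\,(\partial_2^2+4\partial_2+2-k^2)\big[\chi_2^2J(kr)\big]_{\chi_2=1}\Big\rangle,\\
\xi_B&=\Big\langle4k^2h_*'^2\,(\partial_1+2)(\partial_2+2)\big[\chi_1^2\chi_2^2J(kr)\big]_{\chi_1=\chi_2=1}\Big\rangle.
\end{aligned}\tag{12}$$

The $k$ integrals are understood with a smooth cutoff sent to infinity. Bounded $k$ contributes only smooth functions of $c$, and we discard it.

### The singularity at $x=2\mu$

Write $J(y)=\mathrm{Re}[e^{-iy}J_-(y)]$, with $J_-$ smooth on $[0,\infty)$ and

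$$J_-(y)=-(iy)^{-3}\big[1+3(iy)^{-1}+3(iy)^{-2}\big]\qquad(y\ge1).$$

Inserting (3) splits (12) into integrals with phases $k\Phi$, where $\Phi=\eta_1+\eta_2\pm r$ or $\Phi=\eta_1-\eta_2\pm r$.

Let $c$ range over a compact subset of $(-1,1)$ and put $\chi_-=\min(\chi_1,\chi_2)$. Then $r$ is comparable to $\max(\chi_1,\chi_2)$, and $\partial_c^mr=O(\chi_-)$ for $m\ge1$. The phases behave as follows.

- The difference phases satisfy $|\Phi|\ge r-|\chi_1-\chi_2|\ge C\chi_-$.
- The phase $\eta_1+\eta_2+r$ is at least $2\mu$.
- The phase $\eta_1+\eta_2-r$ increases strictly in $\eta_1$ and $\eta_2$, since $\partial_ir>-1$. Its minimum, $2\mu-x$, is attained only at the corner $\eta_1=\eta_2=\eta_*$.

Take $x$ near $2\mu$, and isolate that corner in the last term with a cutoff $\zeta(t_1)\zeta(t_2)$, where $\zeta=1$ near 0. In every remaining piece, $\partial_c\Phi/\Phi$ and $\partial_cr/r$ are bounded with all their $c$ derivatives. Now

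$$\partial_ce^{ik\Phi}=(\partial_c\Phi/\Phi)\,k\partial_ke^{ik\Phi},\qquad \partial_cJ_-(kr)=(\partial_cr/r)\,k\partial_kJ_-(kr).$$

After integration by parts in $k$, each $c$ derivative of such a piece is therefore an integral of the same type. All these integrals converge:

- In $\xi_T$ the amplitude is $O(k^{1-\gamma}(1+kr)^{-3})$. Its $k$ integral is $O(r^{\gamma-2})$, which is integrable in $(\chi_1,\chi_2)$.
- In $\xi_E$ the amplitude is a symbol of size $k^{-\gamma}$. Splitting at $k=1/|\Phi|$ and integrating the tail by parts gives $O(|\Phi|^{\gamma-1})=O(\chi_1^{\gamma-1})$, which is integrable.
- In $\xi_B$ the phases are bounded away from zero, so repeated integration by parts applies. This also shows that $\xi_B$ is smooth at every $x\ne2\mu$ in $(0,2)$.

Only the corner can be singular. There we use the endpoint formula: if $\varphi(0)=0$, $\varphi'>0$ and $\lambda=\varphi'(0)$, then

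$$\int_0^\infty e^{ik\varphi(t)}\Big[\frac{t^m}{m!}+O(t^{m+1})\Big]\zeta(t)\,dt=(-ik\lambda)^{-m-1}\big[1+O(1/k)\big]. \tag{13}$$

For smooth amplitudes, integration by parts extends (13) to a full differentiable expansion in $1/k$. In our case $\lambda=1+\partial_1r=1+x/2$ at the corner. Thus, near $x=2\mu$ and up to smooth functions:

$$\xi_I=\mathrm{Re}\int^\infty dk\,e^{ik(2\mu-x)}\,w(k)\,\Sigma_I(k,x),\qquad I=T,E,B. \tag{14}$$

Each $\Sigma_I$ has an expansion in integer powers of $1/k$. The factor $\Sigma_B=(ik/x)[1+O(1/k)]$ is the same in all models. So is the nonzero leading term $J_-(kx)/(ik\lambda)^2$ of $\Sigma_T$.

We need one standard property of such integrals [16, §18.2]. Let $G(k,x)$ be a symbol of size $M$, where $M$ is a power of $k$, possibly multiplied by $|w|$. If $\mathrm{Re}\int^\infty e^{ik(2\mu-x)}G\,dk$ is smooth near $x=2\mu$, then for every $N$:

$$\sum_{m<N}\frac{(-i\partial_k)^m\partial_x^mG}{m!}\Big|_{x=2\mu}\quad\text{is a symbol of size }Mk^{-N}. \tag{15}$$

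Indeed, in the Taylor expansion of $G$, each factor $x-2\mu$ becomes $-i\partial_k$ after integration by parts. This leaves an amplitude independent of $x$, which must decrease rapidly if its Fourier transform is smooth.

### Comparison of two models

Consider two admissible models, the second marked with tildes, whose three spectra differ by $O(l^{-\infty})$.

*The horizon and the amplitude.* By (15) with $N=1$, $\xi_B$ is singular at $x=2\mu$. This is its only singularity in $(0,2)$, so $\tilde\mu=\mu$.

Next apply (15) with $N=1$ to $G=(\varepsilon^2w-\tilde\varepsilon^2\tilde w)\Sigma_B$. If $\varepsilon^2w-\tilde\varepsilon^2\tilde w$ is a symbol of size $k^m$, it is then also a symbol of size $k^{m-1}$. By iteration it decreases rapidly. Applying (15) to $\xi_T-\tilde\xi_T$ now gives $\tilde\varepsilon=\varepsilon$, because $\Sigma_T$ and $\tilde\Sigma_T$ have the same leading term. We may therefore put $\tilde w=w$ in (14).

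*The friction.* Let $\delta$ denote the difference between the two models. Suppose that their Taylor series at $\eta_*$ first differ at order $j\ge0$:

$$\delta\mathcal H=\beta\,t^j/j!+O(t^{j+1}),\qquad\beta\neq0.$$

At lowest order in $t$, Eq. (4) gives $\delta g_0'=-\delta\mathcal H$, then $\delta g_1'=-\frac12\delta g_0''-\delta\mathcal H'$ if $j\geq1$, and $\delta g_{m+1}'=-\frac12\delta g_m''$ for $1\le m<j$. Hence:

$$\delta g_m=\beta c_m\frac{t^{j+1-m}}{(j+1-m)!}+O(t^{j+2-m}),\qquad c_0=-1,\qquad c_m=(-\tfrac12)^m\quad(1\le m\le j).$$

For $m>j$ we only need $\delta g_m=O(t)$.

From now on $r$ is evaluated at $\chi_1=1-t$, $\chi_2=1$. Put $\varphi=t+x-r$ and $\nu=\partial_2r=(1-\chi_1c)/r$. Equation (13) gives:

$$\int_0^\infty e^{ik\varphi}\,\delta g\,\zeta\,dt=(ik)^{-j-2}\Big[L(\lambda)+\frac{L_1(x)}{ik}+O(k^{-2})\Big], \tag{16}$$

$$L(\lambda)=\beta(-\lambda)^{-j-2}K_j(\lambda),\qquad K_j(\lambda)=\sum_{m=1}^j\Big(\frac\lambda2\Big)^m-1.$$

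The smooth function $L_1$ will not be needed explicitly. With an extra factor $t$ in the integrand, (13) gives $(ik)^{-j-3}[L'(\lambda)+O(1/k)]$. With a factor $t^2$ it gives $O(k^{-j-4})$.

The kernel of $\xi_T$ is symmetric, so $g(t_1)g(t_2)-\tilde g(t_1)\tilde g(t_2)$ may be replaced by $\delta g(t_1)\,[g+\tilde g](t_2)$. We integrate over $t_2$ using (13), where the slope of the phase is $1+\nu$. In $\xi_E$, the operator $\partial_2^2-k^2$ contributes $(ik)^2(1+\nu^2)$ at leading order. Both differences then take the form:

$$\delta\Sigma_I=(ik)^{-e_I}\int_0^\infty e^{ik\varphi}\,\delta g\,\big[M_I(t,x)+O(1/k)\big]\zeta\,dt, \tag{17}$$

$$e_T=4,\qquad M_T=\frac{2}{r^3(1+\nu)},\qquad\qquad e_E=1,\qquad M_E=-\frac{1+\nu^2}{r^3}.$$

The terms $O(1/k)$ have full expansions with smooth coefficients.

Apply (15) with $N=1$ to $G=w\,\delta\Sigma_T$. Equations (16) and (17) give $L(1+\mu)=0$, that is:

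$$K_j(1+\mu)=0. \tag{18}$$

For $j=0$ and $j=1$ this is impossible, since $0<\mu<1$. For each $j\ge2$ it has exactly one root $\mu_j\in(0,1)$, for example $\mu_2=\sqrt5-2$. The roots decrease to zero. If $\mu$ is not one of them, we already have a contradiction.

*The exceptional values.* Suppose that $\mu=\mu_j$. Since $K_j'>0$, we have $L'(1+\mu)\ne0$. Apply (15) with $N=2$ to $G=w\,\delta\Sigma_I/M_I(0,x)$, for $I=T$ and $I=E$. Division by a smooth nonzero function preserves smoothness.

The $1/k$ correction to $M_I$ in (17) multiplies $L(1+\mu)=0$ and drops out at this order. Using $\partial_x\lambda=\frac12$ and $-i\partial_k=(ik)^{-1}k\partial_k$, and dividing by $w\,(ik)^{-e_I-j-3}$, we obtain at $t=0$, $x=2\mu$:

$$L_1+L'(1+\mu)\Big[\partial_t\ln|M_I|+\frac12\Big(\frac{k\partial_kw}{w}-e_I-j-2\Big)\Big]=O(1/k).$$

Subtracting the two equations eliminates $L_1$ and $w$, and leaves:

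$$\partial_t\ln|M_T/M_E|=\tfrac32.$$

However, $|M_T/M_E|=2/[(1+\nu)(1+\nu^2)]$, while $\nu=\mu$ and $\partial_t\nu=(1-\mu^2)/(2\mu)>0$ at this point. The left side is negative, which is again a contradiction. No finite $j$ exists, so $\mathcal H$ and $\tilde{\mathcal H}$ have the same Taylor series at $\eta_*$.

## 5. Results and Discussion

The comparison in Section 4 proves the main result.

**Theorem 1.** *Suppose that the spectra (2) of two admissible models differ by $O(l^{-\infty})$. In units $\eta_0-\eta_*=1$, the models have the same $\eta_*$, the same $\varepsilon$ and the same derivatives of $\mathcal H$ at $\eta_*$, to all orders. If both backgrounds are analytic, then $a\sqrt{f_R}$ is the same on $(0,\eta_0]$ up to a constant factor, and $\mathcal P-\tilde{\mathcal P}=O(k^{-\infty})$. The $TE$ spectrum is not needed unless $\mu$ is one of the roots $\mu_j$ of (18).*

The statement about $\mathcal P$ holds because equal $\mathcal H$ gives equal $\mathcal A$, while $w-\tilde w$ decreases rapidly. For analytic backgrounds and power-law spectra, no change of amplitude or tilt can therefore compensate exactly for a change of friction.

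The theorem also restricts the Lagrangian. The rescalings $f(R)\to c_1f(c_2R)$ allow us to set $b=\psi=1$ at $\eta_*$. Given $\varrho_r$, $\varrho_m$ and the sign of $\psi'(\eta_*)\neq0$, Eq. (6) determines $\psi$ and Eq. (5) determines $V$. Then $R=6a''/a^3$ and $f=RF-2F^2V$ follow. In this case the spectra fix $f$ up to rescalings, two constants and a sign.

For the exact $R^n$ backgrounds (11) with $\varrho_m>0$, the difference $\eta\mathcal H-1$ starts as a nonzero multiple of $\eta^{n/(2-n)}$. The spectra thus determine $n$, whatever the admissible primordial spectrum and the densities. Any amount of dust breaks the radiation-era degeneracy of [1].

The redshift of last scattering satisfies:

$$1+z_*=\frac{b(\eta_0)}{b(\eta_*)}\sqrt{\frac{F(\eta_*)}{F(\eta_0)}}.$$

Combining this relation with Theorem 1 and Eqs. (7)–(10) gives the second result.

**Theorem 2.** *Let $f$ be analytic, with $f_R>0$ and $f_{RR}\ne0$ along an admissible solution containing radiation and dust. Suppose that its spectra (2) differ by $O(l^{-\infty})$ from those of an admissible $\Lambda$CDM model.*

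1. *The function $f_R$ is strictly monotonic in time, so the two models have different redshifts of last scattering.*
2. *If $f_{RR}>0$ and $R(\eta_*)>R(\eta_0)$, then $f_R(\eta_*)/f_R(\eta_0)\ge\cosh^4(S/2)$.*

*The constant in part 2 is optimal. The stable theories (9)–(10), with the same $\mathcal P$, $\varepsilon$, $\eta_*$ and $\eta_0$, reproduce the $\Lambda$CDM spectra at every $l$ and approach the bound.*

The tensor spectra and $z_*$ therefore single out GR from all these theories, with no prior knowledge of the matter densities or of $\mathcal P$. The gap is large. If the reference model has $1+z_*\ge1000$ and $\bar\Omega_m\ge0.3$ since last scattering, then $S\ge\sqrt{0.15}\,\ln1000$, and $f_R$ must have fallen by a factor greater than 17.

Both theorems concern the idealised spectra (2), which neglect matter anisotropic stress, reionization and higher orders in the thickness of last scattering. Condition (A) also excludes solutions in which $\eta\mathcal H$ oscillates arbitrarily fast in $\ln\eta$ near the singularity. The proof uses arbitrarily high multipoles, where the physical spectra are damped. It establishes uniqueness and gives no error estimate for finite, noisy data. The results of Section 3 do not depend on the treatment of last scattering. Whether Theorem 1 holds for a smooth visibility function remains open.
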